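\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\I}{I}
\newtheorem*{theorem}{Main theorem}

\title{Berry's two-armed bandit conjecture for Poisson failures\\
and for Brownian drifts with arbitrary priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Bayesian two-armed bandit with a finite horizon and two unknown arms. Berry conjectured in 1972, for Bernoulli trials, that the less known arm is optimal whenever its estimated performance is at least that of the other one. We prove the continuous-time form of this conjecture, for every horizon, in two models: Poisson failures with a common gamma prior, and Brownian rewards with an arbitrary integrable prior of the drift. The proofs compare the regrets at two states with equal posterior means. The Poisson result also gives the conjecture for Bernoulli trials with rare failures; the general Bernoulli case remains open.

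\smallskip
\textit{Keywords:} two-armed bandit, Berry's conjecture, finite horizon, switching curve, posterior mean process.

\smallskip
\textit{AMS Subject Classification:} 62L05, 62C10, 93E20.
\end{abstract}

\section{Introduction}
Suppose a fixed amount of time has to be divided between two processes, called arms, whose mean yields are unknown. Using an arm brings both a reward and information about it. If the arms look equally good but one has been observed less, it seems clear that one should choose it: the immediate reward is the same and there is more to learn. Berry \cite{B72} stated this as a conjecture for Bernoulli arms whose priors are obtained from one measure on $[0,1]$ by adding successes and failures. A proof offered by Joshi \cite{J75} did not stand, and Yu \cite{Y11} lists the conjecture as open. Here we prove its analogue for two basic continuous-time models.

In the first model the arms produce failures at unknown Poisson rates with a common gamma prior. This is the limit of Berry's problem when failures are rare. In the second model the arms are Brownian motions with unknown drifts. There, as in Berry's formulation, the prior is arbitrary: it may be discrete, skewed, multimodal or heavy-tailed.

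The difficulty comes from the finite horizon. Under geometric discounting an optimal strategy compares two indices, each depending on one arm only, so it is enough to study a one-armed problem. With a finite horizon there is no such reduction. Nor does it suffice that uncertainty increases the value of the problem, because the choice of an arm is determined by a difference of two values.

Our method is to let the less known arm collect data that leave its posterior mean unchanged, while the remaining time decreases accordingly. We show that this can only make that arm less attractive. After enough such data the two arms are identical, and the conjecture follows. The comparison rests on the fact that the posterior mean reward is a martingale without upward jumps. In the Poisson model the regret of each arm becomes an expectation for a killed process, and both regrets can be compared with the same explicit ballot sum.

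The closest earlier results are those of Gittins and Wang \cite{GW} and Yu \cite{Y11}. Gittins and Wang proved that the index of a beta or normal arm decreases with the prior sample size when the mean is fixed (see also \cite{Yao}); this settles the question for these arms under geometric discounting. Yu proved the same monotonicity for the value of a finite-horizon bandit with conjugate priors, and for some other priors, which settles it when one arm is known. We know of no valid published proof for two unknown arms and an arbitrary finite horizon in either of our models.

Both models have a long history. The Brownian bandit with normal priors goes back to Chernoff \cite{C68}. Poisson bandits were studied by Presman and Sonin \cite{PS}, and dynamic programming equations for general priors are given by Kolnogorov \cite{K19}. From earlier work we use Berry's recursion for the advantage of an arm, and the observation of Ekstr\"om and Vaicenavicius \cite{EV} that the posterior mean of a Brownian drift is a diffusion whose volatility does not increase in time.

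Section~\ref{setup} introduces the two models, and Section~\ref{reduction} rewrites them in terms of regrets. The theorem is stated and discussed in Section~\ref{main} and proved in Section~\ref{proof}. The approximation arguments are collected in the appendix.

\section{Strategies and their optimality}\label{setup}
Arm $i=1,2$ is a process $X^i_u$, $u\ge0$, whose law depends on a random parameter $\theta_i$. The pairs $(\theta_1,X^1)$ and $(\theta_2,X^2)$ are independent. Following \cite{M87}, a strategy is a pair of continuous non-decreasing non-negative processes $T_1,T_2$ such that $T_1(r)+T_2(r)=r$ and
\[
\{T_1(r)\le u,\ T_2(r)\le v\}\in\mathcal F^{X^1}_u\vee\mathcal F^{X^2}_v .
\]
Here $T_i(r)$ is the time given to arm $i$ up to the moment $r$. For a horizon $n>0$, the expected total outcome is
\begin{equation}\label{J}
\E\bigl(X^1_{T_1(n)}+X^2_{T_2(n)}\bigr)=\E\bigl(\theta_1T_1(n)+\theta_2T_2(n)\bigr).
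\end{equation}

In the \emph{Poisson model}, $X^i$ counts failures. Given $\theta_i$, it is a Poisson process with rate $\theta_i$, and \eqref{J} is to be minimized. The two rates have the same gamma prior, with shape $f_0>0$. At any stage of the experiment their posterior densities are therefore proportional to
\[
\theta^{f-1}e^{-s\theta}\quad\text{and}\quad\theta^{g-1}e^{-t\theta},
\qquad f,g\in\{f_0,f_0+1,\dots\},\quad s,t>0 .
\]
We allow any such initial state. Using arm 1 increases $s$ at unit speed, and its failure increases $f$ by one; arm 2 acts on $t$ and $g$ in the same way. The estimated failure rates are $f/s$ and $g/t$. Arm 1 is the less known one if $s<t$.

In the \emph{Brownian model}, $X^i_u=\theta_iu+W^i_u$, where $W^i$ is a standard Brownian motion independent of $\theta_i$, and \eqref{J} is to be maximized. The prior $\pi_1$ of $\theta_1$ is any distribution with a finite mean. The prior of $\theta_2$ is
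\begin{equation}\label{tilt}
\pi_2(d\theta)=\mathrm{const}\cdot e^{\xi\theta-b\theta^2/2}\,\pi_1(d\theta),
\qquad \xi\in\mathbb R,\quad b>0 .
\end{equation}
This is the situation when the arms had a common prior and arm 2 has been observed for $b$ units of time longer than arm 1.

\section{Reduction to a problem about regrets}\label{reduction}
We first recall Berry's recursion \cite{B72} for a bandit in discrete time. Let $\Delta$ be the best expected reward when arm 1 is pulled first, minus the best expected reward when arm 2 is pulled first. Then $\Delta^-=\max(-\Delta,0)$ and $\Delta^+=\max(\Delta,0)$ are the regrets of pulling arms 1 and 2. At the last pull, $\Delta$ is the difference of the mean rewards. Before that,
\begin{equation}\label{rec}
\Delta=\E_1\Delta^+-\E_2\Delta^-,
\end{equation}
where $\E_i$ averages over the state reached after one pull of arm $i$. Indeed, beginning with the pulls $1,2$ or with the pulls $2,1$ gives the same reward, and these beginnings lose $\E_1\Delta^+$ and $\E_2\Delta^-$ at the second pull.

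Now consider the Poisson model. The number $N=s+t+n$, where $n$ is the remaining time, does not change during the experiment, and we keep it fixed. Thus $(s,t)$ lies in the triangle $\Omega=\{s,t>0,\ s+t<N\}$. Let $V_{f,g}(s,t)$ be the minimal expected number of future failures, and put
\[
m_f(s)=\Gamma(f)s^{-f},\qquad U_{f,g}(s,t)=m_f(s)m_g(t)V_{f,g}(s,t),
\]
\[
\alpha_{f,g}=m_{f+1}(s)m_g(t)+U_{f+1,g},\qquad
\beta_{f,g}=m_f(s)m_{g+1}(t)+U_{f,g+1}.
\]
Note that $-m_f'(s)=m_{f+1}(s)=(f/s)\,m_f(s)$. A strategy is deterministic until the first failure. Conditioning on that failure gives
\begin{equation}\label{path}
U_{f,g}(s,t)=\inf_\gamma\int_\gamma\bigl(\alpha_{f,g}\,ds+\beta_{f,g}\,dt\bigr),
\end{equation}
where $\gamma$ runs over the paths from $(s,t)$ to the line $s+t=N$ that are non-decreasing in both coordinates. The regrets of the arms per unit of time, multiplied by $m_f(s)m_g(t)$, are
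\[
R^1_{f,g}=\partial_sU_{f,g}+\alpha_{f,g},\qquad R^2_{f,g}=\partial_tU_{f,g}+\beta_{f,g}.
\]

The following properties are inherited from Bernoulli bandits; see part (a) of the appendix. The function $U_{f,g}$ is locally Lipschitz up to the line $s+t=N$, vanishes on that line, and almost everywhere
\begin{equation}\label{bounds}
0\le R^1_{f,g}\le m_{f+1}(s)m_g(t),\qquad 0\le R^2_{f,g}\le m_f(s)m_{g+1}(t).
\end{equation}
Moreover, there is a curve $C_{f,g}$, non-decreasing in both coordinates, from the origin to the point
\[
(s^*_{f,g},t^*_{f,g})=\Bigl(\frac{fN}{f+g},\frac{gN}{f+g}\Bigr).
\]
It divides $\Omega$ into a lower right open part $D^1_{f,g}$ and an upper left open part $D^2_{f,g}$, and
\begin{equation}\label{zero}
R^1_{f,g}=R^1_{f,g+1}=0\ \text{ a.e. in }D^1_{f,g},\qquad
R^2_{f,g}=R^2_{f+1,g}=0\ \text{ a.e. in }D^2_{f,g}.
\end{equation}

In the Brownian model, suppose for the moment that $\pi_1$ is non-degenerate and has compact support. The posterior mean of either arm, in its own time, solves the same equation
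\begin{equation}\label{sde}
dM_u=\sigma(u,M_u)\,d\widetilde W_u ,
\end{equation}
where $\widetilde W$ is the innovation Brownian motion of that arm and $\sigma$ is the posterior variance. Arm 1 starts at $u=0$ and arm 2 at $u=b$. The function $\sigma(u,z)$ does not increase in $u$ (see \cite{EV} and part (b) of the appendix). Apart from regularity, this is the only property of the prior that we need. We will apply \eqref{rec} to random walks that approximate \eqref{sde}.

\section{The main result}\label{main}
In the Poisson model it is convenient to describe the arms by the reciprocals $s/f$ and $t/g$ of their estimated failure rates, so that larger values are better.

\begin{theorem}
1) In the Poisson model there are increasing homeomorphisms $L_{f,g}$ of $(0,\infty)$, depending on $N$, with the following property. Until the next failure, it is optimal to use arm 1 if $s/f\ge L_{f,g}(t/g)$, and to use arm 2 if $s/f\le L_{f,g}(t/g)$. They satisfy
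\begin{equation}\label{order}
L_{f,g}(y)<L_{f+1,g}(y)\le y\qquad\text{for } f<g,\quad 0<y<\frac N{f+g}.
\end{equation}
In particular, if $s<t$ and $f/s\le g/t$, then for every horizon it is optimal to use arm 1 until it fails or the time runs out.

2) In the Brownian model, let $\pi_1$ be any distribution with a finite mean $x$, and let $\pi_2$ be given by \eqref{tilt} and have mean $y<x$. Put
\[
\tau=\inf\bigl\{u\ge0:\E(\theta_1\mid\mathcal F^{X^1}_u)\le y\bigr\}\wedge b\wedge n .
\]
Then for every horizon $n$ it is optimal to give the first $\tau$ units of time to arm 1. That is, the supremum of \eqref{J} over the strategies that begin in this way equals its supremum over all strategies.
\end{theorem}

The last assertion of part 1 follows from \eqref{order}. Its assumptions imply $f<g$ and $(f+g)t/g\le s+t<N$, so that $s/f\ge t/g>L_{f,g}(t/g)$.

Since the last inequality is strict, part 1 also applies to Berry's original problem. Let $g-f$ be a positive integer, and suppose that $(s_k,t_k,n_k)/k\to(s,t,n)$, where $s,t,n>0$ and $s/f\ge t/g$. Then for all large $k$, arm 1 is an optimal first choice in the Bernoulli bandit with priors $\mathrm{Beta}(s_k,f)$, $\mathrm{Beta}(t_k,g)$ and $n_k$ pulls. This is shown at the end of part (a) of the appendix.

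Part 2 says that the less known arm need not be abandoned while its posterior mean is the higher one, however small the difference. A strict preference at equal means cannot hold for all priors, since two distributions on the same two points coincide if their means do.

The theorem has two limitations. In part 1 we use that $g-f$ is an integer, which is automatic under a common prior; gamma priors with unrelated shapes are not covered. Also, we do not prove the conjecture for general Bernoulli bandits. There a single success of the unused arm can carry the state across the switching boundary, and the representation \eqref{FG} below acquires additional terms that we cannot control.

\section{The proof of the theorem}\label{proof}
For part 1 we (i) derive a differential equation for the switching curves; (ii) show that two of them would meet if \eqref{order} were false; (iii) bound the regret of arm 2 from below at the meeting point; and (iv) bound the regret of arm 1 from above, which gives a contradiction. Step (v) proves part 2.

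\medskip
(i) Put $d_{f,g}(s,t)=m_f(s)m_g(t)(g/t-f/s)$ and
\[
A(s,t)=\int_s^{N-t}\alpha_{f,g}(u,t)\,du,\qquad
B(s,t)=\int_t^{N-s}\beta_{f,g}(s,u)\,du,\qquad \Phi=B-A .
\]
By \eqref{zero}, $U_{f,g}=A$ in $D^1_{f,g}$ and $U_{f,g}=B$ in $D^2_{f,g}$. So in the closure of $D^i_{f,g}$ it is optimal to use arm $i$ until it fails, and $\Phi=0$ on $C_{f,g}\cap\Omega$.

Since $\beta_{f+1,g}=\alpha_{f,g+1}$, we have
$\partial_t\alpha_{f,g}-\partial_s\beta_{f,g}=R^2_{f+1,g}-R^1_{f,g+1}$.
On the line $s+t=N$ we have $\beta_{f,g}-\alpha_{f,g}=d_{f,g}$. Hence, almost everywhere,
\begin{equation}\label{Phi}
\begin{aligned}
-\partial_t\Phi&=d_{f,g}(N-t,t)+\int_s^{N-t}(R^2_{f+1,g}-R^1_{f,g+1})(u,t)\,du,\\
\partial_s\Phi&=-d_{f,g}(s,N-s)+\int_t^{N-s}(R^1_{f,g+1}-R^2_{f+1,g})(s,u)\,du .
\end{aligned}
\end{equation}
In $D^1_{f,g}$ we have $R^2_{f,g}=\partial_tA+\beta_{f,g}=-\partial_t\Phi$, and similarly $R^1_{f,g}=\partial_s\Phi$ in $D^2_{f,g}$. Using \eqref{zero} again, we obtain
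\begin{equation}\label{FG}
\begin{aligned}
R^2_{f,g}&=F_{f,g}\,\I(D^1_{f,g}),&\qquad
F_{f,g}(s,t)&:=d_{f,g}(N-t,t)+\int_s^{N-t}R^2_{f+1,g}(u,t)\,du,\\
R^1_{f,g}&=G_{f,g}\,\I(D^2_{f,g}),&
G_{f,g}(s,t)&:=-d_{f,g}(s,N-s)+\int_t^{N-s}R^1_{f,g+1}(s,u)\,du .
\end{aligned}
\end{equation}

The term $d_{f,g}(N-t,t)$ is positive for $t<t^*_{f,g}$, and $-d_{f,g}(s,N-s)$ is positive for $s<s^*_{f,g}$. By \eqref{zero} and the integrated form of \eqref{Phi}, $\Phi$ would be strictly monotone along any vertical or horizontal segment of $C_{f,g}\cap\Omega$. So there are no such segments.

The function $R^2_{f,g}$ vanishes for $t\ge t^*_{f,g}$, and $t^*_{f,g}\to0$ as $f\to\infty$. Downward induction in $f$, for $t$ bounded away from zero, shows that \eqref{FG} defines a version of $R^2_{f,g}$ that is continuous off $C_{f,g}$. The same holds for $R^1_{f,g}$. The right-hand sides of \eqref{Phi} are therefore continuous, and $\Phi$ is continuously differentiable. By the implicit function theorem, $C_{f,g}\cap\Omega$ is a continuously differentiable curve with
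\begin{equation}\label{ode}
\frac{ds}{dt}=\frac{F_{f,g}(s,t)}{G_{f,g}(s,t)}>0 .
\end{equation}
If $s$ is small and $t$ is bounded away from zero, then $F_{f,g}\le \mathrm{const}\cdot m_f(s)$ by \eqref{bounds}, while $G_{f,g}\ge\mathrm{const}\cdot m_f(s)/s$. Thus $ds/dt\le\mathrm{const}\cdot s$, and the curve cannot reach the axis $s=0$ at a positive $t$. The same applies to the other axis.

Write the curve as $s/f=L_{f,g}(t/g)$, and put $L_{f,g}(y)=y$ for $y\ge N/(f+g)$. Then $L_{f,g}$ is an increasing homeomorphism of $(0,\infty)$, and $D^1_{f,g}$ is the part of $\Omega$ where $s/f>L_{f,g}(t/g)$. Since $R^2_{f,g}$ is positive exactly in $D^1_{f,g}$, the curve is determined by $U_{f,g}$. Exchanging the arms therefore gives
\[
L_{g,f}=L_{f,g}^{-1},\qquad L_{g,g}(y)=y .
\]

\medskip
(ii) Call $(f,g,y)$ \emph{bad} if $f<g$, $y<N/(f+g)$ and $L_{f,g}(y)\ge L_{f+1,g}(y)$. It is enough to prove that there are no bad triples, because then $L_{f+1,g}\le L_{f+2,g}\le\dots\le L_{g,g}$, and \eqref{order} follows.

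First let $f<g$, and let $(s,t)\in\Omega$ satisfy $s/f\ge t/g\ge N/(f+g+1)$. Then $t\ge t^*_{f+1,g}$ and $s\ge s^*_{f,g+1}$, so the integrals in \eqref{Phi} vanish at $(s,t)$ and above it. With $n=N-s-t$ we get
\[
\Phi(s,t)=\int_t^{t+n}d_{f,g}(N-u,u)\,du
=m_f(s)m_g(t)\Bigl[\Bigl(1+\frac ns\Bigr)^{-f}-\Bigl(1+\frac nt\Bigr)^{-g}\Bigr]>0,
\]
since $(1+z/f)^f$ is strictly increasing in $f$ for $z>0$. Hence $(s,t)\notin C_{f,g}$. This shows that every bad triple has $y<N/(f+g+1)$.

Suppose bad triples exist. Choose $c>0$ such that some of them satisfy $\min(y,L_{f,g}(y))\ge c$. These involve finitely many pairs $(f,g)$, as $f+g<N/c$. Among them take one with the largest $f+g$ and, for this pair, with the largest $y$. The latter exists by continuity and the preceding paragraph. From now on $f,g,y$ denote this triple. Since $L_{f,g}<L_{f+1,g}$ immediately to the right of $y$,
\begin{equation}\label{touch}
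x:=L_{f,g}(y)=L_{f+1,g}(y)\ge c,\qquad L'_{f,g}(y)\le L'_{f+1,g}(y).
\end{equation}

Let $f'<g'$, $f'+g'>f+g$ and $z\ge c$. By maximality of $f+g$,
\begin{equation}\label{chain}
L_{f',g'}(z)\ge c\quad\Longrightarrow\quad
L_{f',g'}(z)\le L_{f'+1,g'}(z)\le\dots\le L_{g',g'}(z)=z .
\end{equation}
So in all cases $L_{f',g'}(z)\le z$, or equivalently $L_{g',f'}(z)\ge z$. It follows that
\begin{equation}\label{later}
x\le y,\qquad L_{f+i,g}(y)\ge x,\qquad
L_{g+i,f}(x)\ge L_{g+i,f+1}(x)\ge x\qquad(i\ge1).
\end{equation}
Indeed, the first inequality, and the second one for $f+i\le g$, follow from \eqref{touch} and \eqref{chain}. For $f+i>g$ we have $L_{f+i,g}(y)\ge y\ge x$. Finally, $z=L_{g+i,f+1}(x)$ satisfies $z\ge x$ and $L_{f+1,g+i}(z)=x$. Then \eqref{chain} gives $L_{f,g+i}(z)\le x$, that is, $L_{g+i,f}(x)\ge z$.

Put
\[
\lambda=1/x,\qquad s=fx,\qquad t=gy,\qquad n=N-s-t .
\]
The points $(s,t)$ and $(s+x,t)$ belong to $\Omega$ and lie on $C_{f,g}$ and $C_{f+1,g}$, respectively. In particular, $n>x$. We will compare the ratio \eqref{ode} at these two points.

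\medskip
(iii) Let $v_i(u)$ be the volume of the set
\[
\{0<u_1<\dots<u_i<u:\ u_l>lx\text{ for all }l\},
\]
with $v_0=1$. For $i\ge1$ it vanishes when $u\le ix$, and $v_i'=v_{i-1}$ when $u>ix$. This gives the classical ballot formula $v_i(u)=u^{i-1}(u-ix)^+/i!$ (cf.\ \cite{T67}). Define
\[
k(u)=e^{-\lambda u}\sum_{i\ge0}\lambda^iv_i(u)(\lambda u-i)>0\quad(u>0),
\qquad \rho=\frac{k(n)}{k(n-x)} .
\]
We claim that
\begin{equation}\label{lower}
F_{f,g}(s,t)\ge e\,x\rho\,F_{f+1,g}(s+x,t).
\end{equation}

Write $\bar s=s+n$, $S_i=(f+i)L_{f+i,g}(y)$ and $d_i=d_{f+i,g}(\bar s,t)^+$. Only finitely many $d_i$ are non-zero. Define functions $F_i$ on $[s,\bar s]$, equal to zero for large $i$, by
\[
F_i(u)=\I(u\ge S_i)\Bigl(d_i+\int_u^{\bar s}F_{i+1}(w)\,dw\Bigr).
\]
By \eqref{FG}, $F_{f,g}(s,t)=F_0(s)$ and $F_{f+1,g}(s+x,t)=F_1(s+x)$.

Define $F_i^0$ by the same recursion with $S_i^0=(f+i)x$ and $d_i^0=\lambda^i(\lambda n-i)^+$. Expanding the recursion, we find
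\[
F^0_0(s)=e^{\lambda n}k(n),\qquad F^0_1(s+x)=\lambda e^{\lambda(n-x)}k(n-x).
\]
The ratio of these two numbers is $ex\rho$.

By \eqref{later}, $S_i\ge S_i^0$, with equality for $i=0,1$. For $i\ge\lambda n$ both $F_i$ and $F^0_i$ vanish. For $i<\lambda n$,
\[
\frac{d_i}{d_i^0}=\frac{m_g(t)}{\bar s}\cdot\frac{m_{f+i}(\bar s)}{\lambda^i}\cdot
\frac{(\bar s/y-f-i)^+}{\bar s/x-f-i}.
\]
This does not increase in $i$, because $m_{f+i+1}(\bar s)/m_{f+i}(\bar s)=(f+i)/\bar s<\lambda$ and $y\ge x$.

We show by downward induction that $q_i=F_i/F_i^0$ is non-decreasing on $[S_i^0,\bar s]$. For $u<S_i$ it is zero. For $u\ge S_i$ it is a weighted average of $d_i/d_i^0$, with weight $d^0_i$, and of the values $q_{i+1}(w)$, $w\ge u$, with weights $F^0_{i+1}(w)\,dw$. These values are non-decreasing in $w$ and are at most
\[
q_{i+1}(\bar s)\le d_{i+1}/d^0_{i+1}\le d_i/d_i^0 .
\]
Increasing $u$ removes the smallest terms from the average, so $q_i$ is non-decreasing.

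In particular, $q_0(s)$ is an average of numbers not smaller than $q_1(s+x)$. Thus $q_0(s)\ge q_1(s+x)$, which is \eqref{lower}.

\medskip
(iv) Next we prove that
\begin{equation}\label{upper}
G_{f,g}(s,t)\le\Bigl(1+\frac1f\Bigr)^{f+1}x\rho\,G_{f+1,g}(s+x,t).
\end{equation}
Put $t_i=(g+i)L_{g+i,f}(x)$ for $i\ge1$. By \eqref{later}, $t_i\ge(g+i)x$ and $t\ge gx$. Let
\[
p_0(u)=\I(u>t),\qquad p_i(u)=\int_0^u\I(w>t_i)\,p_{i-1}(w)\,dw,\qquad z_i(u)=\lambda u-g-i,
\]
\[
\psi_i(u)=\lambda m_{g+i}(u)-m_{g+i+1}(u)=\frac{m_{g+i}(u)z_i(u)}{u},
\qquad K(u)=\sum_{i\ge0}p_i(u)\psi_i(u).
\]
We have $p_i(u)=0$ unless $z_i(u)>0$. So the sum is finite, its terms are non-negative, and $K(u)>0$ for $u>t$.

Expanding \eqref{FG} gives $G_{f,g}(s,t)=m_f(s)K(t+n)$. The expansion of $G_{f+1,g}(s+x,t)$ contains the same functions $\psi_i$, because $(f+1)/(s+x)=\lambda$. By \eqref{later}, its thresholds lie between $(g+i)x$ and $t_i$. Therefore
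\[
G_{f+1,g}(s+x,t)\ge m_{f+1}(s+x)K(t+n-x).
\]
As $m_f(s)/m_{f+1}(s+x)=x(1+1/f)^{f+1}$, it remains to prove
\begin{equation}\label{Kratio}
K(t+n)\le\rho K(t+n-x).
\end{equation}

Fix $u>t$ such that $\lambda u-g$ is not an integer and $u\ne t_i$ for all $i$. Let $j\ge0$ be the index for which $0<z_j(u)<1$. Since $\psi_i'=-\psi_{i+1}$,
\[
K'(u)=-\sum_{i\le j}p_i(u)\psi_{i+1}(u)\I(u\le t_{i+1})
\le\frac{\lambda\,p_j(u)m_{g+j}(u)(1-z_j(u))}{u}.
\]
Here we used that $\psi_{i+1}(u)>0$ for $i<j$ and that $m_{g+j+1}(u)\le\lambda m_{g+j}(u)$.

Consider $h_i(u)=p_i(u)/v_i(u-gx)$ for $u>(g+i)x$. The function $h_0$ is non-decreasing. For $i\ge1$, $h_i(u)$ is the average of $\I(w>t_i)h_{i-1}(w)$ over $(g+i)x<w<u$ with weights $v_{i-1}(w-gx)\,dw$. By induction, $h_i$ is non-decreasing and $h_i\le h_{i-1}$. The numbers $m_{g+i}(u)/\lambda^i$ also do not increase for $i\le j$. Consequently,
\begin{equation}\label{logder}
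\frac{K'(u)}{K(u)}\le
\frac{\lambda^{j+1}v_j(u-gx)(1-z_j(u))}{\sum_{i\le j}\lambda^iv_i(u-gx)z_i(u)}
=\frac{k'(u-gx)}{k(u-gx)} .
\end{equation}
The last equality follows by differentiating $k$ term by term, as we did for $K$.

Explicitly, with $r=\lambda u$, $i=\lfloor r\rfloor$ and $w=r-i$, the ballot formula gives
\[
k'(u)=\lambda w(1-w)e^{-r}r^{i-1}/i!\ge0 .
\]
For $u>x$ and $w\neq0$ we obtain
\[
\frac{k'(u)}{k'(u-x)}=\frac1e\Bigl(\frac r{r-1}\Bigr)^{i-1}\frac{r-1}{i}\le1,
\]
because $i-1\le r-1<i$. Since also $k(u)\ge k(u-x)$, the ratio $k(u)/k(u-x)$ does not increase in $u>x$. Integrating \eqref{logder} over $[t+n-x,t+n]$ and using $t\ge gx$, we get
\[
\frac{K(t+n)}{K(t+n-x)}\le\frac{k(n+t-gx)}{k(n+t-gx-x)}\le\rho .
\]
This proves \eqref{Kratio} and hence \eqref{upper}.

Combining \eqref{ode}, \eqref{lower} and \eqref{upper}, we arrive at
\[
\frac{L'_{f,g}(y)}{L'_{f+1,g}(y)}
=\frac{f+1}{f}\cdot\frac{F_{f,g}(s,t)}{F_{f+1,g}(s+x,t)}\cdot\frac{G_{f+1,g}(s+x,t)}{G_{f,g}(s,t)}
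\ge\frac{e}{(1+1/f)^f}>1 .
\]
This contradicts \eqref{touch}. So there are no bad triples, and part 1 is proved.

\medskip
(v) For part 2 we start with a discrete model, and the notation begins anew. The state of an arm is a position $z\in\mathbb Z$ and an age $t\in\{0,1,\dots\}$. A pull pays $z$, increases the age by one, and moves the position according to the operator
\[
P_t\varphi(z)=\varphi(z)+r_t(z)\nabla^2\varphi(z),\qquad
\nabla^2\varphi(z)=\varphi(z+1)-2\varphi(z)+\varphi(z-1).
\]
We assume that $0<r_{t+1}(z)\le r_t(z)\le\frac14$.

Fix an integer $N$. Let $\Delta(x,a;y,b)$ be the advantage of arm 1 when the arms are in the states $(x,a)$ and $(y,b)$ and $n=N-a-b$ pulls remain. It changes sign when the arms are exchanged. Since $P_t$ preserves monotonicity, \eqref{rec} shows that it is non-decreasing in $x$. We prove by induction on $n$ that
\begin{align}
\Delta(x,a;y,b)&\ge0&&\text{if } a\le b,\ x\ge y,\label{A}\\
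\Delta(x,a;y,b)&\ge\Delta(x,a+1;y,b)&&\text{if } a<b,\ x\le y,\ n\ge2.\label{B}
\end{align}
For $n=1$ we have $\Delta=x-y$. For $n=2$ we have $\Delta=x-y+(r_a(x)-r_b(x))\I(x=y)$. So both statements hold in these cases.

For any $n\geq2$, it suffices to check \eqref{A} at $x=y$. There it follows from symmetry if $a=b$, and from \eqref{B} and the induction hypothesis if $a<b$. Thus we only need to prove \eqref{B} for $n\ge3$, assuming both statements for shorter horizons.

Fix $y,b$ and put $T=N-b-1\ge a+2$. For $a\le t\le T$ let $\varphi_t(z)=\Delta^+(z,t;y,b)$. For $t<T$ let $c_t(z)=P_b[\Delta^-(z,t;\cdot,b+1)](y)$. Then \eqref{rec} reads
\begin{equation}\label{row}
\Delta(z,t;y,b)=P_t\varphi_{t+1}(z)-c_t(z).
\end{equation}
The function $c_t$ is non-negative and non-increasing. Moreover, $c_a\le c_{a+1}$. Indeed, $\Delta^-(z,a;y',b+1)$ is at most $\Delta^-(z,a+1;y',b+1)$ for $y'\ge z$ by \eqref{B}, and it vanishes for $y'<z$ by \eqref{A}. So it is enough to prove
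\begin{equation}\label{goal}
P_a\varphi_{a+1}(x)\ge P_{a+1}\varphi_{a+2}(x),\qquad x\le y .
\end{equation}

Put $T'=\min(b+1,T)\ge a+2$. For $t\ge a+1$ the induction hypothesis gives
\begin{align}
\varphi_t(z)&=0&&\text{for } z\le y,\text{ if } t\ge b\text{ or }t=T,\label{f1}\\
\varphi_t(z)&\ge\varphi_{t+1}(z)&&\text{for } z\le y,\ t<T,\label{f2}\\
\varphi_t(z)&=P_t\varphi_{t+1}(z)&&\text{for } z>y,\ t<T'.\label{f3}
\end{align}
For \eqref{f3}, note that one pull cannot take arm 2 above $y+1\le z$, so $c_t(z)=0$ by \eqref{A}. The main point is to extend \eqref{f2} to the position $y+1$.

Let $\mathcal S$ be the class of non-negative functions $\varphi$ that vanish for $z\le y$ and for which $\varphi(z)/(z-y)$ is non-decreasing on $z>y$. If $\varphi\in\mathcal S$, then
\begin{equation}\label{star}
\I(\cdot>y)P_t\varphi\in\mathcal S,\qquad P_t\varphi(y+1)\ge\varphi(y+1).
\end{equation}
To see this, observe that $P_t\varphi(z)/(z-y)$ is the mean of $\varphi(\cdot)/(\cdot-y)$ after one step of a chain on $\{z>y\}$. This chain moves up with probability $r_t(z)\frac{z-y+1}{z-y}\le\frac12$ and down with probability $r_t(z)\frac{z-y-1}{z-y}\le\frac14$. It is therefore stochastically monotone, and it cannot move down from $y+1$.

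The class $\mathcal S$ is also preserved by subtracting a non-negative non-increasing function and taking the positive part. Since $\varphi_T(z)=(z-y)^+$, formulas \eqref{row}, \eqref{f1} and \eqref{star} give $\varphi_{T'}\in\mathcal S$.

For $a+1\le t\le T'$ and $z\ge y$ write $\varphi_t=\eta_t+\zeta_t$, where
\[
\eta_{T'}=\varphi_{T'},\qquad \eta_t=\I(\cdot>y)P_t\eta_{t+1}.
\]
By \eqref{star}, $\eta_t(y+1)\ge\eta_{t+1}(y+1)$. The remainder satisfies $\zeta_{T'}=0$ and $\zeta_t(y)=\varphi_t(y)$, and by \eqref{f3} it satisfies $\zeta_t=P_t\zeta_{t+1}$ on $z>y$.

We claim that $\zeta_t\ge\zeta_{t+1}$ on $z\ge y$. This is clear for $t=T'-1$, and at $z=y$ it is \eqref{f2}. Suppose $\zeta_{t+1}\ge\zeta_{t+2}$. Then $\nabla^2\zeta_{t+2}\ge0$ on $z>y$, and there
\[
\zeta_t=P_t\zeta_{t+1}\ge P_t\zeta_{t+2}\ge P_{t+1}\zeta_{t+2}=\zeta_{t+1},
\]
because $r_t\ge r_{t+1}$. This proves the claim. Together with \eqref{f2}, we now have $\varphi_{a+1}\ge\varphi_{a+2}$ on $z\le y+1$.

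Finally, $\nabla^2\varphi_{a+2}(x)\ge0$ for $x\le y$. This is obvious if $\varphi_{a+2}(x)=0$. Otherwise $\varphi_{a+1}(x)>0$, and \eqref{row} gives $P_{a+1}\varphi_{a+2}(x)\ge\varphi_{a+1}(x)\ge\varphi_{a+2}(x)$. Hence
\[
P_a\varphi_{a+1}(x)\ge P_a\varphi_{a+2}(x)\ge P_{a+1}\varphi_{a+2}(x),
\]
which is \eqref{goal}.

By \eqref{A}, it is optimal to pull arm 1 as long as it is younger and higher than arm 2. Part (c) of the appendix transfers this to the diffusion \eqref{sde} and then to all integrable priors. This completes the proof. \qed

\section*{Appendix}
Here we justify the approximations used in Sections~\ref{reduction}--\ref{proof}.

\medskip
(a) The Poisson model as a limit of Bernoulli bandits. Let $\delta\to0$ along a sequence, and let $(s,t)$ run over an arbitrarily placed square grid of mesh $\delta$. Consider the Bernoulli bandit with priors $\mathrm{Beta}(s/\delta,f)$ and $\mathrm{Beta}(t/\delta,g)$ and with $(N_\delta-s-t)/\delta-f-g$ pulls left. Here $N_\delta\to N$ is chosen to make this number an integer. Let $V^\delta_{f,g}(s,t)$ be the minimal expected number of failures, and $\Delta_{f,g}(s,t)$ the advantage of arm 1.

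Then $V^\delta_{f,g}\to V_{f,g}$ locally uniformly on $\{s,t>0,\ s+t\le N\}$. To see this, first count only the first $l$ failures. Conditioning on the first one gives the analogue of \eqref{path}, with grid paths and Riemann sums. Every monotone path is a uniform limit of grid paths, and integrals of continuous forms are continuous under uniform convergence of monotone paths. So convergence follows by induction on $l$. The error from counting only $l$ failures tends to zero locally uniformly, and uniformly in $\delta$. Indeed, the number of failures when both arms are run for the whole horizon has a locally bounded second moment.

With $q=\delta f/(s+\delta f)$, the regret of arm 1 is
\[
\Delta^-_{f,g}(s,t)=q\bigl(1+V^\delta_{f+1,g}(s,t)\bigr)+(1-q)V^\delta_{f,g}(s+\delta,t)-V^\delta_{f,g}(s,t).
\]
By \eqref{rec}, $\Delta^-\le\E_2\Delta^-$. Iterating this up to the last pull gives $\Delta^-\le q$. The same reasoning applies to $\Delta^+$. Hence $V_{f,g}$ is locally Lipschitz, and $R^1_{f,g}$, $R^2_{f,g}$ are the weak limits of $m_fm_g\Delta^-_{f,g}/\delta$ and $m_fm_g\Delta^+_{f,g}/\delta$. This proves \eqref{bounds}.

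For fixed prior sample sizes and a fixed horizon, $\Delta$ is non-decreasing in the prior mean of arm 1 (\cite{B72}; see also \cite[Proposition~1]{Y11}). In our notation, $\Delta_{f+1,g}(s,t)\le\Delta_{f,g}(s+\delta,t)$. Together with \eqref{rec}, this shows that, whenever the states involved have a pull left,
\begin{equation}\label{win}
\Delta_{f,g}(s,t)>0\ \text{ or }\ \Delta_{f+1,g}(s,t)>0
\quad\Longrightarrow\quad\Delta_{f,g}(s+\delta,t)>0 .
\end{equation}
The symmetric statement holds for negative values and arm 2.

Thus positive values of $\Delta_{f,g}$ propagate to the right, and negative values upwards, as far as the line of last pulls. On that line $\Delta_{f,g}$ has the sign of $s/f-t/g$, which changes at a point $(s^*_\delta,t^*_\delta)\to(s^*_{f,g},t^*_{f,g})$. Suppose $\Delta_{f,g}(s,t)>0>\Delta_{f,g}(s',t')$. Then $t<t^*_\delta$ and $s'<s^*_\delta$. We cannot have both $s\le s'$ and $t\ge t'$, since $\Delta_{f,g}(s',t)$ would then have both signs. So the two signs are separated by the graph of the non-decreasing function
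\[
t\mapsto s^*_\delta\wedge\inf\{s:\Delta_{f,g}(s,u)>0\text{ for some }u\ge t\}.
\]

By Helly's theorem, along a subsequence these graphs converge for all $(f,g)$. Let $C_{f,g}$ be the limit, completed by segments to a curve from the origin to $(s^*_{f,g},t^*_{f,g})$. On a compact subset of $D^2_{f,g}$ we have $\Delta_{f,g}\le0$ for small $\delta$, and also $\Delta_{f+1,g}\le0$ by \eqref{win}. Together with the symmetric statement, this proves \eqref{zero}.

Step (i) shows that $C_{f,g}$ does not depend on the subsequence. Hence $\Delta_{f,g}\ge0$ near any given point of $D^1_{f,g}$ for all small $\delta$. Taking $\delta=1/k$ and the grid through $(s_k/k,t_k/k)$ gives the statement about Bernoulli bandits in Section~\ref{main}.

\medskip
(b) The posterior variance. Let $\pi_1$ be non-degenerate with compact support, and let $I$ be the interior of the convex hull of the support. The posteriors of both arms are proportional to $e^{\xi\theta-u\theta^2/2}\pi_1(d\theta)$. For fixed $u$, the mean of this measure is an increasing function of $\xi$ with range $I$. Let $\sigma(u,z)$ be its variance when its mean is $z$, and put $\sigma(u,z)=0$ for $z\notin I$. The filtering equation is then \eqref{sde}.

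The function $\sigma$ is bounded and continuous. It is Lipschitz in $z$, because $\partial_z\sigma$ is the third central moment divided by the variance, and so is bounded in absolute value by the length of $I$.

For completeness we verify the monotonicity found in \cite{EV}. Along a curve $\xi(u)$ of constant mean, the variable $Z=\theta^2-2\xi'(u)\theta$ is uncorrelated with $\theta$ under the posterior. Therefore
\[
\partial_u\sigma=-\tfrac12\operatorname{cov}(\theta^2,Z)=-\tfrac12\operatorname{var}Z\le0 .
\]

\medskip
(c) The Brownian model as a limit of random walks. Keep the assumptions of (b). Consider the walk of step (v) with space step $\varepsilon\le1$, time step $\delta=\kappa\varepsilon^2$, reward $\delta\varepsilon z$ per pull, and
\[
r_t(z)=\tfrac\kappa2\bigl(\sigma^2(t\delta,\varepsilon z)+\varepsilon\bigr).
\]
For a small fixed $\kappa$, the assumptions of step (v) hold. The rescaled walk is a martingale with jumps of size $\varepsilon$, and its variance per unit of time tends uniformly to $\sigma^2$. Equation \eqref{sde} has a unique solution. So the walk converges weakly to that solution whenever the initial states converge \cite[Section~11.2]{SV}. Its second moments are bounded on bounded time intervals.

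Let $V^\varepsilon$ and $V$ be the values of the bandits with these walks and with these diffusions as arms, as functions of $(x,a;y,b;n)$. Then $V^\varepsilon\to V$ along every convergent sequence of arguments. Indeed, restrict the strategies to $l$ blocks of length $n/l$, rounded to the time grid. Any strategy can be imitated by taking a whole block as soon as it enters that block. This changes the total time of each arm by $O(1/l+\delta)$, so the restriction costs $O(1/l+\delta)$. For fixed $l$ the restricted value is obtained by $l$ steps of backward induction, and it converges by the weak convergence and moment bounds above.

Let $M^\varepsilon$ be the walk of arm 1, and let $\tau_\varepsilon$ be the analogue of $\tau$ for it. With the parameters rounded to the grid, step (v) gives
\[
V^\varepsilon(x,0;y,b;n)=\E\Bigl(\int_0^{\tau_\varepsilon}M^\varepsilon_u\,du
+V^\varepsilon(M^\varepsilon_{\tau_\varepsilon},\tau_\varepsilon;y,b;n-\tau_\varepsilon)\Bigr).
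\]
Since $y\in I$, we have $\sigma(u,y)>0$, so the diffusion crosses $y$ immediately after reaching it. Hence $(M^\varepsilon,\tau_\varepsilon)$ converges weakly to $(M,\tau)$. The values have linear growth in the positions, so the identity passes to the limit. By dynamic programming, the limiting identity is part 2 of the theorem for compactly supported priors.

Finally, let $\pi_1$ be merely integrable; it is non-degenerate because $x>y$. Condition both priors on $[-R,R]$. This preserves \eqref{tilt} and, for large $R$, the order of the means. It changes \eqref{J} by $o(1)$ as $R\to\infty$, uniformly over the strategies. So the strategies that begin with the corresponding time $\tau_R$ on arm 1 come within $o(1)$ of the original supremum.

By Doob's maximal inequality, the posterior mean under the truncated prior converges to the original posterior mean, uniformly on $[0,n]$ in probability. Thus $(\tau-\tau_R)^+\to0$ in probability. Given a strategy that begins with $\tau_R$ on arm 1, replace $T_1(r)$ by $\max(T_1(r),r\wedge\tau)$. The new strategy begins with $\tau$ on arm 1 and then uses arm 2 until it rejoins the old one. The change in \eqref{J} is at most
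\[
\E\bigl[(|\theta_1|+|\theta_2|)(\tau-\tau_R)^+\bigr]\to0 ,
\]
which proves part 2 in general.

\end{document}
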